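\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Rr}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Embedded defect modes in high-contrast random media}
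\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a high-contrast random operator $\A^\e$ with a compact defect at energies in the gaps of the essential spectrum of its two-scale limit $\A^\hm$. Rare atypical regions of the medium may fill these gaps for every $\e>0$. Capoferri, Cherdantsev and Vel\v{c}i\'c asked whether the defect eigenvalues of $\A^\hm$ are then still limits of true, embedded, eigenvalues of $\A^\e$. We show that they are, for almost every stiffness of the defect, as soon as the medium mixes at a logarithmic rate. Multiplicities are preserved, and the eigenfunctions converge and decay exponentially, uniformly in $\e$. No independence, regularity or non-degeneracy of the disorder is assumed, and no Wegner estimate is needed. We also show that a rate of mixing is necessary: we construct a strongly mixing medium in which the answer is negative for every defect.

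\medskip
\noindent{\bf 2020 MSC classes:} 35B27, 35P05, 47B80, 74Q15, 82B44.
\end{abstract}

\tableofcontents

\section{Introduction}

A high-contrast random medium consists of a stiff matrix in which small soft inclusions are scattered at random. If a bounded piece of it is replaced by a third material, a \emph{defect}, then waves of suitable frequencies may be trapped there. The purpose of this paper is to decide whether trapping survives at frequencies at which the surrounding medium has spectrum of its own.

The classical route to a trapped mode passes through a spectral gap. A compact perturbation can create eigenvalues in a gap, and the eigenfunctions decay exponentially \cite{FK97}. In periodic high-contrast media, gaps are opened by the resonances of the inclusions, and in the limit they are the intervals on which Zhikov's function $\beta$ is negative \cite{Z1,Z2}. Kamotski and Smyshlyaev \cite{KS} and Cherdantsev \cite{Ch} proved that the defect modes in these gaps correspond to those of a limiting two-scale operator $\A^\hm$.

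Let us describe what changes in a random medium. The limiting operator without defect, $\hat\A^\hm$, still has gaps where $\beta<0$. However, Cherdantsev, Cherednichenko and Vel\v{c}i\'c \cite{CCV2} showed that the spectra of the operators $\hat\A^\e$ without defect may converge to a larger set $\mathcal G$. The additional spectrum comes from regions, far from the origin, in which the inclusions are distributed atypically. Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{CCV} extended the periodic theory of defect modes to the gaps of $\mathcal G$. But $\mathcal G$ often has no gaps. If the medium contains arbitrarily large regions free of inclusions, as the simplest hard-core models do, then $\sigma(\hat\A^\e)=[0,\infty)$ for every $\e$, although $\A^\hm$ may have isolated defect eigenvalues. The closing remark of \cite[Section~2]{CCV} asks whether such eigenvalues are limits of eigenvalues of $\A^\e$. It identifies this as a problem about embedded eigenvalues and leaves it open.

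Quasimodes cannot settle the question. They only produce spectrum, which is there anyway, while a defect mode may leak into any of infinitely many distant resonant regions. The natural remedy would be Anderson localisation of the surrounding medium. This is known near band edges for certain alloy-type acoustic operators \cite{FK96} and, by a recent result of Capoferri and T\"aufer \cite{CT}, for high-contrast media with spherical inclusions of random radii. These results rest on a Wegner estimate, which comes from independent, continuously distributed parameters. The methods for singular disorder \cite{BK,GK} also rest on independence, together with quantitative unique continuation. A general medium in the class of \cite{CCV} offers neither.

We give a positive answer which uses nothing about the disorder except a weak rate of mixing, and which holds throughout the gaps of $\hat\A^\hm$. The price is an exceptional null set of values of the stiffness of the defect. We also show that the answer is negative, for every defect, if one only assumes mixing without a rate. In particular it is negative in the stationary ergodic setting in which the question was asked.

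The positive result relies on two observations. First, a Wegner estimate holds for free on average over the energy, simply by counting eigenvalues. We can therefore run the multiscale analysis of Fr\"ohlich and Spencer \cite{FS}, see also \cite{DK}, after discarding a small set of energies. Excluding resonant parameters in this way is familiar from quasi-periodic problems \cite{FSW}. Second, the discarded set does not depend on the material in the defect, while the defect eigenvalues do. Spectral averaging in the manner of Kotani \cite{Ko} and Simon and Wolff \cite{SW}, see also \cite{CH}, shows that they miss this set for most defects. Homogenisation then identifies and counts the eigenfunctions that remain.

\section{Statement of the problem}

We work in $\R^d$, $d\ge2$. We write $|x|=\max_j|x_j|$ and
\[
Q_r(y):=y+(-r-\tfrac12,\,r+\tfrac12)^d,\qquad Q_r:=Q_r(0).
\]
The letters $c,C$ denote positive constants independent of $\e$ and of the realisation of the medium.

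The inclusions form a random open set $\omega=\bigsqcup_k\omega^k$, whose law $P$ is stationary and ergodic under the translations of $\R^d$.

\begin{assumption}\label{as:geo}
The set $\omega$ satisfies the geometric assumption of \cite[Section~2]{CCV}, \cite[Section~3]{CCV2}: its complement is connected, and the $\omega^k$ are domains of diameter less than $1/2$ which are uniformly Lipschitz and uniformly separated.
\end{assumption}

We use two consequences, see \cite{CCV2}. The number of inclusions meeting a unit cube is uniformly bounded. Moreover, each $\omega^k$ has a neighbourhood $\mathcal B^k$, which fits into a unit cube and meets no other inclusion, such that
\begin{equation}\label{ext}
\|\nabla\tilde u\|_{L^2(\omega^k)}\le C\|\nabla u\|_{L^2(\mathcal B^k\setminus\omega^k)},\qquad u\in H^1(\mathcal B^k).
\end{equation}
Here and below $\tilde u$ is obtained from $u$ by replacing it, in each inclusion, by the harmonic function with the same trace.

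Let $\alpha(r)$ be the supremum of $|P(F\cap G)-P(F)P(G)|$ over all events $F$, $G$ determined by the restrictions of $\omega$ to two cubes of side at most $r$ and at distance at least $r$ from each other.

\begin{assumption}\label{as:mix}
We have $\alpha(r)\le C(\log r)^{-q}$ for $r\ge2$, where $q:=8d+2$.
\end{assumption}

This holds, for instance, for every medium with a finite range of dependence, and whenever $\alpha$ decays like some power.

Fix a bounded Lipschitz domain $\D$, the defect, and symmetric positive definite matrices $A_1$, $A_2$. Let $\I^\e$ be the union of the scaled inclusions $\e\omega^k$ which do not meet $\overline\D$, and put $\M^\e:=\R^d\setminus\overline{\I^\e\cup\D}$.

\begin{definition}
For $t>0$ we denote by $\A^\e_t$ the self-adjoint operator $-\nabla\cdot A^\e\nabla$ in $L^2(\R^d)$ with form domain $H^1(\R^d)$, where
\[
A^\e:=\one_{\M^\e}A_1+\e^2\one_{\I^\e}\mathrm{Id}+t\,\one_\D A_2 .
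\]
We call $t$ the \emph{stiffness} of the defect. The \emph{unperturbed} operator $\hat\A^\e$ corresponds to $\D=\emptyset$.
\end{definition}

We now recall the limit problem from \cite{CCV,CCV2}. The closure $\Sigma$ of the union of the Dirichlet spectra of the Laplacians on the $\omega^k$ is almost surely deterministic. For $z\in\mathbb C\setminus\Sigma$ let $b_z$ be the stationary field which vanishes outside $\omega$ and solves $(-\Delta-z)b_z=1$ in $H^1_0(\omega^k)$ for each $k$. Zhikov's function and the set of gaps of $\hat\A^\hm$ are
\[
\beta(z):=z+z^2\,\E[b_z],\qquad \Gamma:=\{\lambda\in(0,\infty)\setminus\Sigma:\ \beta(\lambda)<0\}.
\]
Note that $\beta'(\lambda)=\E[(1+\lambda b_\lambda)^2]>0$. Let $A_1^\hm$ be the homogenised matrix of $A_1$ in the perforated domain $\R^d\setminus\overline\omega$; it is positive definite. Put
\[
a_t:=t\,\one_\D A_2+\one_{\R^d\setminus\D}A_1^\hm,\qquad
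\beta_\D(z):=z\one_\D+\beta(z)\one_{\R^d\setminus\D}.
\]

\begin{definition}
For $\lambda\in\Gamma$ we denote by $\Nn_t(\lambda)$ the space of real solutions $u_0\in H^1(\R^d)$ of
\begin{equation}\label{macro}
-\nabla\cdot a_t\nabla u_0=\beta_\D(\lambda)\,u_0 .
\end{equation}
\end{definition}

Eliminating the microscopic variable as in \cite[Section~4.1]{CCV}, one sees that $\lambda\in\Gamma$ is an eigenvalue of the two-scale operator $\A^\hm_t$ of multiplicity $\dim\Nn_t(\lambda)$. The eigenfunctions are $(1+\lambda\one_{\R^d\setminus\D}b_\lambda)u_0$ with $u_0\in\Nn_t(\lambda)$. Their realisations at scale $\e$ and their inner product are
\[
\Theta^\e_\lambda u_0:=(1+\lambda b^\e_\lambda)u_0,\qquad
\langle u_0,v_0\rangle_\lambda:=\int_\D u_0v_0+\beta'(\lambda)\int_{\R^d\setminus\D}u_0v_0,
\]
where $b_z^\e:=\one_{\I^\e}b_z(\cdot/\e)$.

\begin{remark}\label{r:exist}
For $\lambda\in\Gamma$ let $\kappa_j(t,\lambda)\to\infty$ be the min--max values of the quotient of $\int a_t\nabla u\cdot\nabla u+|\beta(\lambda)|\int_{\R^d\setminus\D}u^2$ by $\int_\D u^2$. They are continuous, non-increasing in $\lambda$, and tend to zero as $t\to0$. The eigenvalues of $\A^\hm_t$ in $\Gamma$ are the roots of the equations $\lambda=\kappa_j(t,\lambda)$, so they are isolated and of finite multiplicity. It also follows that every open subinterval of $\Gamma$ contains an eigenvalue for all $t$ in some interval.
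\end{remark}

We address the following questions, without assuming that $\hat\A^\e$ has any gaps.

\medskip\noindent
\textbf{Question 1.} Is each eigenvalue $\lambda_0\in\Gamma$ of $\A^\hm_t$ a limit of eigenvalues of $\A^\e_t$ whose eigenfunctions are localised on the defect?

\medskip\noindent
\textbf{Question 2.} If so, how many such eigenfunctions are there, and do they converge?

\medskip\noindent
\textbf{Question 3.} Is ergodicity of the medium sufficient?

\section{Main results}

Our first theorem answers Questions 1 and 2.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:geo} and~\ref{as:mix} hold, and let $\e_n\to0$ satisfy $\sum_n|\log\e_n|^{-2d}<\infty$. Then for almost every pair $(\omega,t)$ the following is true.

Let $\lambda_0\in\Gamma$ be an eigenvalue of $\A^\hm_t$ of multiplicity $N$. For all large $n$ the operator $\A^{\e_n}_t$ has orthonormal eigenfunctions $u^n_1,\dots,u^n_N$, whose eigenvalues tend to $\lambda_0$, with the following properties.
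\begin{enumerate}[(a)]
\item There are $\gamma,C>0$ such that $\|e^{\gamma|x|}u^n_j\|_{L^2(\R^d)}\le C$ for all $j$ and $n$.
\item Every subsequence has a further subsequence along which
\[
\|u^n_j-\Theta^{\e_n}_{\lambda_0}u_{0,j}\|_{L^2(\R^d)}\to0,\qquad j=1,\dots,N,
\]
where $(u_{0,j})$ is a basis of $\Nn_t(\lambda_0)$, orthonormal for $\langle\cdot,\cdot\rangle_{\lambda_0}$.
\item If $v^n$ are normalised eigenfunctions of $\A^{\e_n}_t$, orthogonal to $u^n_1,\dots,u^n_N$, whose eigenvalues tend to $\lambda_0$, then $v^n\to0$ in $L^2_\loc(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
One may take $\e_n=2^{-n}$, and every null sequence has an admissible subsequence. Part (b) expresses strong two-scale convergence. By (a) and (b), a wave released from $\Theta^{\e_n}_{\lambda_0}u_0$ with $u_0\in\Nn_t(\lambda_0)$ is trapped for all times:
\[
\sup_{\tau\in\R}\big\|\cos\big(\tau\sqrt{\A^{\e_n}_t}\big)\Theta^{\e_n}_{\lambda_0}u_0\big\|_{L^2(|x|>r)}\le Ce^{-\gamma r}+o(1),\qquad n\to\infty .
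\]
\end{remark}

The main ingredient is the next result, which holds for every defect.

\begin{theorem}\label{th:reg}
Let Assumptions~\ref{as:geo} and~\ref{as:mix} hold, and let $I\subset\Gamma$ be a compact interval. There are $\gamma,c,C>0$ such that the following holds for all small $\e$.
\begin{enumerate}[(a)]
\item There is a random Borel set $\Rr^\e\subset I$, independent of $t$, with
\begin{equation}\label{measure}
\E\,|I\setminus\Rr^\e|\le C|\log\e|^{-2d},
\end{equation}
such that for every $t>0$ the continuous spectral measure of $\A^\e_t$ vanishes on $\Rr^\e$, and every eigenfunction with eigenvalue in $\Rr^\e$ satisfies
\begin{equation}\label{decay}
\|e^{\gamma|x|}u\|_{L^2(\R^d)}\le C\|u\|_{L^2(\R^d)} .
\end{equation}
\item There is a deterministic Borel set $I_\e\subset I$ with $|I\setminus I_\e|\le e^{-c|\log\e|^2}$ on which, almost surely, the absolutely continuous spectral measures of $\hat\A^\e$ and of all the $\A^\e_t$ vanish.
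\end{enumerate}
\end{theorem}

The last theorem answers Question 3 in the negative.

\begin{theorem}\label{th:counter}
Given $A_1$ and $\D$, there exist a medium satisfying Assumption~\ref{as:geo} with $\alpha(r)\to0$ as $r\to\infty$, a compact interval $I\subset\Gamma$ with non-empty interior, and numbers $\e_n\le2^{-n}$ with the following property. Almost surely there are infinitely many $n$ for which, whenever $n^{-1}\le tA_2\le n$, every normalised eigenfunction $u$ of $\A^{\e_n}_t$ with eigenvalue in $I$ satisfies
\[
\|u\|_{L^2(Q_n)}\le1/n .
\]
\end{theorem}

For this medium the conclusion of Theorem~\ref{th:main} thus fails for every $t$ such that $\A_t^\hm$ has an eigenvalue inside $I$. By Remark~\ref{r:exist}, these $t$ fill at least an interval.

\begin{remark}
We do not prove that Theorem~\ref{th:main} holds almost surely for each prescribed $t$. For a fixed realisation one should expect exceptional values of $t$, as in the theory of rank-one perturbations \cite{Go,DMS}. Nor do we determine the spectral type on $I\setminus I_\e$, or the slowest admissible rate of mixing.
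\end{remark}

The paper is organised as follows. Section~\ref{s:local} collects the two-scale properties of local solutions. Section~\ref{s:msa} contains the multiscale analysis and the proof of Theorem~\ref{th:reg}. Theorem~\ref{th:main} is proved in Section~\ref{s:main}, and Theorem~\ref{th:counter} in Section~\ref{s:counter}.

\section{Two-scale structure of local solutions}\label{s:local}

This section uses only Assumption~\ref{as:geo} and ergodicity, and its arguments follow \cite{Ch,CCV}. With Section~\ref{s:counter} in mind, we allow $\D$ to be any open set with $|\partial\D|=0$, possibly empty or unbounded. We also replace $tA_2$ by any symmetric matrix field $A_\D$ with fixed positive upper and lower bounds. We consider weak solutions of
\begin{equation}\label{eq}
-\nabla\cdot A^\e\nabla u=zu-\nabla\cdot F,
\end{equation}
where $F\in L^2$ vanishes outside $\D$ and $z$ lies in a fixed compact subset of $\mathbb C\setminus\Sigma$.

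The Dirichlet resolvents $(-\Delta-z)^{-1}$ on the sets $\omega^k$ are uniformly bounded in $L^2$. They are also uniformly bounded in $L^\infty$. Indeed, if $w=(-\Delta-z)^{-1}f$, then $|w|\le G(|f|+|z||w|)$, where $G$ is the Dirichlet Green operator of a unit ball containing $\omega^k$, and finitely many iterations lead from $L^2$ to $L^\infty$. Hence $b_z$ is bounded, and locally Lipschitz in $z$ with values in $L^\infty$.

\begin{lemma}\label{l:local}
Let $u$ solve \eqref{eq} in $Q_{r+2}$. For small $\e$, with $C$ independent of $r$, we have
\begin{gather}
\|\tilde u\|_{H^1(Q_r)}\le C\big(\|u\|_{L^2(Q_{r+1})}+\|F\|_{L^2}\big),\label{l1}\\
\|u-\Theta^\e_z\tilde u\|_{L^2(Q_r)}+\e^2\|\nabla u\|_{L^2(Q_r\cap\I^\e)}\le C\e\|\tilde u\|_{H^1(Q_{r+1})}.\label{l2}
\end{gather}
\end{lemma}

\begin{proof}
By Caccioppoli's inequality, the right-hand side of \eqref{l1} bounds $\|(A^\e)^{1/2}\nabla u\|_{L^2(Q_{r+1/2})}$. By \eqref{ext} it bounds $\|\nabla\tilde u\|_{L^2(Q_r)}$. On each inclusion, $v:=u-\tilde u$ has zero trace, so $\|v\|\le C\e\|\nabla v\|\le C\e\|\nabla u\|$. This gives \eqref{l1}.

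On $\e\omega^k$ we have $v=z\mathsf R\tilde u$ and $b^\e_z=\mathsf R1$, where $\mathsf R:=(-\e^2\Delta-z)^{-1}$. Hence $\|v\|+\e\|\nabla v\|\le C\|\tilde u\|$ there, which bounds the second term in \eqref{l2}. Let $c_k$ be the mean of $\tilde u$ over a cube of side $\e$ containing $\e\omega^k$. Then
\[
v-zb^\e_z\tilde u=z\mathsf R(\tilde u-c_k)-zb_z^\e(\tilde u-c_k)\qquad\text{on }\e\omega^k .
\]
The Poincar\'e inequality on these cubes, which have bounded overlap, bounds the first term.
\end{proof}

\begin{lemma}\label{l:hom}
The following holds for almost every $\omega$. Along a sequence $\e\to0$, let $z_\e\to z\notin\Sigma$ and $r_\e\to\infty$, and let $A_\D^\e\to A_\D$ uniformly. Let $u^\e$ solve \eqref{eq} in $Q_{r_\e}$ with $z_\e$, $A^\e_\D$ and a fixed $F$, and let $\|u^\e\|_{L^2(Q_{r_\e})}\le K$. Then, along a subsequence,
\[
\tilde u^\e\rightharpoonup u_0\ \text{ in }H^1_\loc,\qquad u^\e-\Theta^\e_zu_0\to0\ \text{ in }L^2_\loc ,
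\]
where $\|u_0\|_{H^1(\R^d)}\le C(K+\|F\|_{L^2})$ and
\[
-\nabla\cdot\big(\one_\D A_\D+\one_{\R^d\setminus\D}A_1^\hm\big)\nabla u_0=\beta_\D(z)u_0-\nabla\cdot F .
\]
Furthermore, $\int\Theta^\e_\lambda u_0\,\Theta^\e_\lambda v_0\to\langle u_0,v_0\rangle_\lambda$ for all real $\lambda\notin\Sigma$ and $u_0,v_0\in L^2(\R^d)$.
\end{lemma}

\begin{proof}
The two convergences and the bound on $u_0$ follow from Lemma~\ref{l:local} and Rellich's theorem. The Ergodic Theorem applies to $b_z$ and $b_z^2$ for all $z$ at once, by continuity in $z$. It gives the last statement, and also $z_\e u^\e\rightharpoonup\beta_\D(z)u_0$.

It remains to identify the weak limit $\mathsf f$ of the flux $\mathsf f^\e:=\one_{\M^\e}A_1\nabla\tilde u^\e$ in $\R^d\setminus\overline\D$. By \eqref{eq} and \eqref{l2}, $\nabla\cdot\mathsf f^\e$ is precompact in $H^{-1}_\loc$ there. For $\xi\in\R^d$ let $p_\xi$ be the gradient of the corrector in the perforated medium \cite[Chapter~8]{JKO}, \cite[Section~2]{CCV}. The fields $g^\e:=\xi+p_\xi(\cdot/\e)$ are gradients and converge weakly to $\xi$. The fields $\one_{\R^d\setminus\e\omega}A_1g^\e$ are divergence-free and converge weakly to $A_1^\hm\xi$. The div--curl lemma, applied to both sides of $\mathsf f^\e\cdot g^\e=\nabla\tilde u^\e\cdot\one_{\M^\e}A_1g^\e$, gives $\mathsf f=A_1^\hm\nabla u_0$.
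\end{proof}

\section{Uniform exponential decay at regular energies}\label{s:msa}

Fix a compact interval $I\subset\Gamma$ and $c_0>0$ such that $\beta\le-2c_0$ on $I$. Put $s:=\lceil|\log\e|\rceil$. For $y\in\Z^d$ and an integer $L$ we write
\[
U(x):=\|u\|_{L^2(Q_0(x))},\qquad [u]_{y,L}:=\max\{U(x):x\in\Z^d,\ |x-y|\le L\}.
\]

\begin{definition}
The cube $Q_L(y)$ is \emph{$(\lambda,m)$-good} if every real solution $u\in L^2\cap H^1_\loc$ of the unperturbed equation $\hat\A^\e u=\lambda u$ in $Q_{2L}(y)$ satisfies
\[
[u]_{y,L}\le e^{-mL}[u]_{y,2L}.
\]
\end{definition}

This property depends only on the coefficients in $Q_{2L}(y)$. It is jointly measurable in $(\lambda,\omega)$: by interior compactness, the best constant is an upper semicontinuous function of $\lambda$ and of the coefficients in $L^1$.

\subsection{Preparatory lemmata}

\begin{lemma}\label{l:init}
There are $m_0>0$ and $L_*$ such that, for all small $\e$, all $\lambda\in I$ and all $L\ge L_*$,
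\[
P\big(Q_L\text{ is not }(\lambda,m_0)\text{-good}\big)\le CL^ds^{-q}.
\]
\end{lemma}

\begin{proof}
Put $V:=\lambda+\lambda^2b_\lambda(\cdot/\e)$. This field is bounded and has mean $\beta(\lambda)$. Divide the unit cells into cubes of a small side $\rho$, to be fixed below independently of $\e$. Splitting the covariance integral at distance $\e^{1/2}$, we see that the average of $V$ over one such cube has variance at most $C(\e^{d/2}+\alpha(\e^{-1/2}/2))\le Cs^{-q}$. By Chebyshev's inequality, outside an event of probability $CL^ds^{-q}$ all these averages in $Q_{2L}$ are at most $-c_0$. In that case the $L^1$ Poincar\'e inequality for $w^2$ on the small cubes gives
\begin{equation}\label{neg}
\int_{Q_r}Vw^2\le-c_0\|w\|^2_{L^2(Q_r)}+C\rho\|w\|^2_{H^1(Q_r)},\qquad r=0,1,\dots,2L .
\end{equation}

Let $u$ be a solution in $Q_{2L}$ and put $e(r):=\|\tilde u\|^2_{H^1(Q_r)}$. For $r+4\le2L$, test the equation with $\chi\tilde u$, where $\chi$ is a cut-off function equal to $1$ on $Q_{r+1}$ and vanishing outside $Q_{r+2}$. In view of \eqref{l2} we obtain
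\[
\int_{Q_{r+1}}\big(\one_{\M^\e}A_1\nabla\tilde u\cdot\nabla\tilde u-V\tilde u^2\big)\le C\e\,e(r+3)+C\big(e(r+3)-e(r)\big).
\]
By \eqref{ext} and \eqref{neg}, the left-hand side is at least $c\,e(r)-C\rho\,e(r+3)$. If $\rho$ and $\e$ are small enough, Widman's hole-filling argument, that is, adding $Ce(r)$ to both sides, gives $e(r)\le\vartheta e(r+3)$ with a constant $\vartheta<1$. Iterating, and using \eqref{l2} and \eqref{l1}, we arrive at
\[
[u]^2_{0,L}\le Ce(L+1)\le C\vartheta^{L/3}e(2L-2)\le CL^d\vartheta^{L/3}[u]^2_{0,2L}.\qedhere
\]
\end{proof}

We say that $Q_{15L}(y)$ is \emph{$\lambda$-resonant} if the unperturbed operator on this cube, with Dirichlet boundary condition, has an eigenvalue within $e^{-m_0L/4}$ of $\lambda$. Since $A^\e\ge c\e^2$, it has at most $C(L/\e)^d$ eigenvalues below $\max I+1$. Therefore
\begin{equation}\label{wegner}
\int_IP\big(Q_{15L}(y)\text{ is }\lambda\text{-resonant}\big)\,d\lambda\le C(L/\e)^de^{-m_0L/4}.
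\end{equation}
This elementary bound is our substitute for a Wegner estimate.

\begin{lemma}\label{l:step}
Let $L$ be large, independently of $\e$, let $K\ge100$ be an integer, and let $m\in[m_0/2,m_0]$. Suppose that, among the points $y\in L\Z^d$ with $|y|\le2KL$,
\begin{enumerate}[(i)]
\item any two for which $Q_L(y)$ is not $(\lambda,m)$-good are at distance at most $10L$, and
\item there is none for which $Q_{15L}(y)$ is $\lambda$-resonant.
\end{enumerate}
Then $Q_{KL}$ is $(\lambda,m(1-26/K))$-good.
\end{lemma}

\begin{proof}
Let $u$ be a solution in $Q_{2KL}$ with $[u]_{0,2KL}=1$. Put $\theta:=e^{-mL}$. For $j\in\Z^d$ with $\delta(j):=2K-1-|j|\ge0$ put $M(j):=[u]_{Lj,L}\le1$. If $\delta(j)\ge1$ and $Q_L(Lj)$ is good, then
\[
M(j)\le\theta\max_{|j'-j|\le1}M(j').
\]
If all the cubes are good, iteration gives $M(j)\le\theta^{\delta(j)}$. Otherwise, let $Q_L(Lj_*)$ be a cube which is not good, and let $M_*$ be the maximum of $M(j)$ over $|j-j_*|\le10$. We iterate until we reach either this set or a site with $\delta=0$. By (i) this yields
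\begin{equation}\label{iter}
M(j)\le\max\big\{\theta^{\delta(j)},\ \theta^{(|j-j_*|-10)_+}M_*\big\}.
\end{equation}

We claim that $M_*\le\theta^{\delta(j_*)-16}$. This is trivial if $\delta(j_*)\le16$. Otherwise, take a cut-off function $\chi$ equal to $1$ on $Q_{14L}(Lj_*)$ and vanishing outside $Q_{14L+1}(Lj_*)$. Let $S$ be the union of the cubes $Q_L(Lj)$ with $|j-j_*|=14$. For every $\psi\in H^1_0(Q_{15L}(Lj_*))$, Caccioppoli's inequality gives
\[
\Big|\int\big(A^\e\nabla(\chi u)\cdot\nabla\psi-\lambda\chi u\psi\big)\Big|
\le C\|u\|_{L^2(S)}\Big(\int\big(A^\e\nabla\psi\cdot\nabla\psi+\psi^2\big)\Big)^{1/2}.
\]
By (ii) and the Spectral Theorem, $\|\chi u\|\le Ce^{m_0L/4}\|u\|_{L^2(S)}$. For large $L$ this implies, together with \eqref{iter},
\[
M_*\le\theta^{-1}\max_{|j-j_*|=14}M(j)\le\max\{\theta^{\delta(j_*)-15},\ \theta^3M_*\},
\]
which proves the claim. Since $|j-j_*|+\delta(j_*)\ge\delta(j)$, formula \eqref{iter} now gives $M(j)\le\theta^{\delta(j)-26}$. Finally, $[u]_{0,KL}=\max_{|j|\le K-1}M(j)\le\theta^{K-26}$.
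\end{proof}

For $k\ge0$ define
\[
n_k:=s+k,\qquad L_0:=s^2,\qquad L_{k+1}:=n_k^2L_k,\qquad m_{k+1}:=m_k(1-26/n_k^2).
\]
For small $\e$ we have $m_k\ge m_0/2$, $L_k\ge n_k^2$ and $\log(5L_k/\e)\ge n_k$. Put
\[
I_\e:=\big\{\lambda\in I:\ P(Q_{15L_k}\text{ is }\lambda\text{-resonant})\le n_k^{-q}\text{ for all }k\ge0\big\}.
\]
By \eqref{wegner} and Markov's inequality,
\begin{equation}\label{Ie}
|I\setminus I_\e|\le C\sum_{k\ge0}n_k^q(L_k/\e)^de^{-m_0L_k/4}\le e^{-cs^2}.
\end{equation}

\begin{lemma}\label{l:ind}
For all small $\e$, all $\lambda\in I_\e$ and all $k\ge0$,
\[
p_k:=P\big(Q_{L_k}\text{ is not }(\lambda,m_k)\text{-good}\big)\le n_k^{-4d-1}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:init} gives $p_0\le Cs^{2d-q}\le s^{-4d-1}$. Next, apply Lemma~\ref{l:step} with $L=L_k$ and $K=n_k^2$. It involves at most $Cn_k^{2d}$ points $y$. If two of them are more than $10L_k$ apart, then the cubes $Q_{2L_k}(y)$ have side at most $5L_k$ and are at distance at least $5L_k$. Since $\alpha(5L_k/\e)\le Cn_k^{-q}$ and $q=8d+2$, stationarity and induction give
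\[
p_{k+1}\le Cn_k^{4d}\big(p_k^2+n_k^{-q}\big)+Cn_k^{2d-q}\le Cn_k^{-4d-2}\le n_{k+1}^{-4d-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:reg}}

We call $\lambda\in I$ \emph{regular}, and write $\lambda\in\Rr^\e$, if the following two conditions hold.
\begin{enumerate}
\item[(R1)] $Q_{L_*}(y)$ is $(\lambda,m_0)$-good for all $y\in L_*\Z^d$ with $|y|\le11L_0$.
\item[(R2)] For every $k\ge0$, $Q_{L_k}(y)$ is $(\lambda,m_k)$-good for all $y\in L_k\Z^d$ with $|y|\le11L_{k+1}$.
\end{enumerate}
These conditions refer only to the unperturbed medium, so $\Rr^\e$ does not depend on $t$. For $\lambda\in I_\e$, Lemmata~\ref{l:init} and~\ref{l:ind} give
\begin{equation}\label{BC}
P(\lambda\notin\Rr^\e)\le Cs^{2d-q}+C\sum_{k\ge0}n_k^{2d}\,n_k^{-4d-1}\le Cs^{-2d}.
\end{equation}
Together with \eqref{Ie}, this proves \eqref{measure}.

Fix $R\ge10L_*$ such that $\D\subset Q_{R/10}$. Let $\lambda\in\Rr^\e$, and let $u$ be a real weak solution of $\A^\e_tu=\lambda u$ in $\R^d$ such that $U$ grows subexponentially. Let $x\in\Z^d$ with $|x|\ge R$. Take $L=L_*$ if $|x|<10L_0$, and $L=L_k$ if $10L_k\le|x|<10L_{k+1}$. Then $x$ lies in a good cube $Q_L(y)$. As $|x|\ge\max\{R,10L\}$, the defect does not affect the coefficients in $Q_{2L}(y)$. Therefore
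\begin{equation}\label{sub}
U(x)\le e^{-m_0L/2}\max_{|x'-x|\le3L}U(x').
\end{equation}

Put $\gamma:=m_0/14$, fix $T\ge R$, and consider the weight $w(x):=\exp\big(-2\gamma\big||x|-T\big|\big)$. The function $wU$ attains its maximum on $\Z^d$. Since $6\gamma<m_0/2$, formula \eqref{sub} shows that a positive maximum cannot be attained in $\{|x|\ge R\}$. Taking $T=|x|$ we conclude that
\begin{equation}\label{exp}
U(x)\le e^{-2\gamma(|x|-R)}\max_{|x'|<R}U(x'),\qquad |x|\ge R .
\end{equation}
Thus $u\in L^2(\R^d)$, so $u\in H^1(\R^d)$ by Caccioppoli's inequality, and \eqref{decay} holds.

For fixed $\e$ the operator $\A^\e_t$ is uniformly elliptic. Hence, for almost every $\lambda$ with respect to its spectral measure, the equation $\A^\e_tu=\lambda u$ has a non-zero weak solution of subexponential growth \cite{KKS,BS}. By what we have just proved, spectrally almost every $\lambda\in\Rr^\e$ is an eigenvalue. There are only countably many eigenvalues, so the continuous spectral measure of $\Rr^\e$ is zero. This proves (a).

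For each $\lambda\in I_\e$ the series in \eqref{BC} converges, so almost surely (R2) holds for all large $k$. Then \eqref{exp} holds with some finite $R$, for every $t$ and also without the defect. By Fubini's theorem, almost surely this is the case for Lebesgue-almost every $\lambda\in I_\e$. The continuous spectral measure in $I_\e$ is therefore carried by a Lebesgue null set, which proves (b). \qed

\section{Existence and convergence of embedded defect modes}\label{s:main}

So far nothing excludes the possibility that $\Rr^\e$ carries no spectrum at all. We now show that, for most $t$, it carries almost all of the spectrum in $I$ that can be excited from the defect.

\subsection{A key estimate}

Let $B:H^1(\R^d)\to L^2(\D)$ be given by $Bu:=A_2^{1/2}\nabla u|_\D$. For $\phi\in L^2(\D)$ let $\mu^\e_{t,\phi}$ be the spectral measure of $B^*\phi\in H^{-1}(\R^d)$ with respect to $\A^\e_t$. It is $1+\lambda$ times the spectral measure of $(\A^\e_t+1)^{-1/2}B^*\phi\in L^2(\R^d)$. Since the form of $\A_t^\e$ dominates $t\|Bu\|^2$, we have
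\begin{equation}\label{total}
\int\frac{d\mu^\e_{t,\phi}(\lambda)}{1+\lambda}\le\frac{\|\phi\|^2}{t}.
\end{equation}
A normalised eigenfunction $u$ contributes the mass $|\langle\phi,Bu\rangle|^2$. For $v:=(\A^\e_t-z)^{-1}B^*\phi$ we have
\begin{equation}\label{stiel}
\langle Bv,\phi\rangle=\int\frac{d\mu^\e_{t,\phi}(\lambda)}{\lambda-z},\qquad
\|v\|^2=\int\frac{d\mu^\e_{t,\phi}(\lambda)}{|\lambda-z|^2}.
\end{equation}

The next lemma is the spectral averaging estimate of \cite{Ko,SW,CH}, in a form suited to a perturbation of the principal part.

\begin{lemma}\label{l:av}
For every compact interval $J\subset(0,\infty)$ there is a constant $C_J$, depending only on $J$, such that for every Borel set $X\subset\R$
\[
\int_J\mu^\e_{t,\phi}(X)\,dt\le C_J\|\phi\|^2\,|X| .
\]
\end{lemma}

\begin{proof}
Fix $z$ with $\im z>0$. For complex $t$ with $\operatorname{Re}t>0$ and $\im t\le0$, the form of $\A^\e_t$ is closed and sectorial, and its numerical range lies in the closed lower half-plane. Hence $v=(\A^\e_t-z)^{-1}B^*\phi$ exists, and $f(t):=\langle Bv,\phi\rangle$ is analytic. Testing the equation with $v$ gives
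\[
\im f(t)=|\im t|\,\|Bv\|^2+\im z\,\|v\|^2 .
\]
It follows that $0\le\im f(t)\le\|\phi\|^2/|\im t|$.

Consider a half-disc in the lower half-plane whose diameter lies in $(0,\infty)$ and contains $J$ in its interior. Fix a point $t_*$ inside it. Harmonic measure from $t_*$ has a density bounded below on $J$, so
\[
\int_J\im f(t)\,dt\le C\im f(t_*)\le C\|\phi\|^2,
\]
uniformly in $z$. For open intervals $X$ the claim now follows from \eqref{stiel}, Stieltjes inversion and Fatou's lemma. It extends to Borel sets by outer regularity.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\emph{Step 1: the irregular energies are negligible.}
Since $\Rr^\e$ does not depend on $t$, Lemma~\ref{l:av} and \eqref{measure} give
\[
\sum_n\E\int_J\mu^{\e_n}_{t,\phi}(I\setminus\Rr^{\e_n})\,dt\le C\|\phi\|^2\sum_n|\log\e_n|^{-2d}<\infty .
\]
We apply this to all $I$ and $J$ with rational endpoints and to a countable dense set of $\phi$. The map $\phi\mapsto\mu^\e_{t,\phi}(I\setminus\Rr^\e)^{1/2}$ is a seminorm, which is bounded uniformly in $\e$ by \eqref{total}. Hence, for almost every $(\omega,t)$,
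\begin{equation}\label{negl}
\mu^{\e_n}_{t,\phi}(I\setminus\Rr^{\e_n})\to0\qquad\text{for all such }I\text{ and all }\phi\in L^2(\D).
\end{equation}

Fix a pair $(\omega,t)$ for which \eqref{negl} and Lemma~\ref{l:hom} hold, and let $\lambda_0$ be as in the theorem. Choose $I$ and $\delta>0$ so that $X:=[\lambda_0-\delta,\lambda_0+\delta]$ lies in $I$ and contains no other eigenvalue of $\A^\hm_t$. By Theorem~\ref{th:reg}, the spectral subspace of $\A^{\e_n}_t$ for $X\cap\Rr^{\e_n}$ has an orthonormal basis of real eigenfunctions $u^n_j$ satisfying \eqref{decay}. Let $N_n\in\{0,1,\dots,\infty\}$ be its dimension.

\medskip
\emph{Step 2: $N_n\le N$ for large $n$.}
Consider any sequence of these eigenfunctions. Along a subsequence the eigenvalues tend to some $\lambda\in X$, and Lemma~\ref{l:hom} gives $u_0\in\Nn_t(\lambda)$ with $u^n_j-\Theta^{\e_n}_\lambda u_0\to0$ in $L^2_\loc$. By \eqref{decay} the convergence holds in $L^2(\R^d)$. Therefore $\langle u_0,u_0\rangle_\lambda=1$, which forces $\lambda=\lambda_0$. In the same way, finite orthonormal families converge along subsequences to orthonormal families in $\Nn_t(\lambda_0)$. This proves the claim.

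\medskip
\emph{Step 3: $N_n\ge N$ for large $n$.}
Suppose that $N_n=N'<N$ along a subsequence. We may assume that the $u^n_j$ have limits $u_{0,j}$ as in Step 2. Since $u^n_j=\tilde u^n_j$ in $\D$, we have $Bu^n_j\rightharpoonup Bu_{0,j}$. Choose a non-zero $w\in\Nn_t(\lambda_0)$ with $\langle Bw,Bu_{0,j}\rangle=0$ for $j=1,\dots,N'$, and put $\phi:=Bw$. Then \eqref{negl} yields
\[
\mu^{\e_n}_{t,\phi}(X)=\sum_{j=1}^{N'}|\langle\phi,Bu^n_j\rangle|^2+o(1)\to0 .
\]

Let $z=\lambda_0+i\eta$ with $0<\eta\le1$, and put $v^n:=(\A^{\e_n}_t-z)^{-1}B^*\phi$. By \eqref{total} and \eqref{stiel}, $\limsup_n\|v^n\|\le C$, where $C$ depends on $\delta$ and $\phi$ but not on $\eta$. Lemma~\ref{l:hom} provides $v\in H^1(\R^d)$, bounded independently of $\eta$, such that
\[
-\nabla\cdot a_t\nabla v-\beta_\D(z)v=B^*\phi .
\]
Testing with $w$ and using \eqref{macro}, we find
\[
\|Bw\|^2=\int\big(\beta_\D(\lambda_0)-\beta_\D(z)\big)vw=O(\eta).
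\]
As $\eta$ is arbitrary, $\nabla w=0$ in $\D$. Since $\lambda_0\ne0$, equation \eqref{macro} then gives $w=0$ in $\D$. Testing \eqref{macro} with $w$ and using $\beta(\lambda_0)<0$, we obtain $w=0$ everywhere, a contradiction.

\medskip
\emph{Step 4: conclusion.}
We have shown that $N_n=N$ for large $n$. Part (a) is \eqref{decay}. The convergence of the eigenvalues and part (b) follow from Step 2. For (c), take any subsequence, and pass to a further one along which (b) holds and $v^n-\Theta^{\e_n}_{\lambda_0}v_0\to0$ in $L^2_\loc$. Here the real and imaginary parts of $v_0$ lie in $\Nn_t(\lambda_0)$, by Lemma~\ref{l:hom}. Thanks to (a),
\[
0=\int v^nu^n_j\to\langle v_0,u_{0,j}\rangle_{\lambda_0},\qquad j=1,\dots,N .
\]
Hence $v_0=0$, and (c) follows. \qed

\section{A mixing medium without localised defect modes}\label{s:counter}

To prove Theorem~\ref{th:counter} we remove the inclusions from rare systems of parallel slabs. The slabs occupy a small fraction of the volume, so they do not close the gap of $\hat\A^\hm$. At the appropriate scale, however, they act as waveguides into which every defect mode leaks.

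\subsection{Layered media}

The following lemma uses analytic continuation in the spirit of Kuchment and Vainberg \cite{KV}.

\begin{lemma}\label{l:layer}
Let $a(x_d)$ be a symmetric positive definite matrix and $V(x_d)$ a real function, both periodic and piecewise constant. Suppose that $a=A_1$ and $V=\lambda$ on an interval of length $h$, where $\lambda h^2>\pi^2(A_1)_{dd}$. If $u\in H^1(\R^d)$ solves $-\nabla\cdot a\nabla u=Vu$ outside a bounded set, then $u=0$ for large $|x_d|$.
\end{lemma}

\begin{proof}
After modifying $u$ on a bounded set we have $(-\nabla\cdot a\nabla-V)u=f$ in $\R^d$, where $f\in H^{-1}$ is supported in some cube $Q_r$. Take the Fourier transform in $x_1,\dots,x_{d-1}$, with dual variable $k$. This gives $\mathsf L(k)\hat u(k)=\hat f(k)$, where $\mathsf L(k)$ is a periodic ordinary differential operator depending polynomially on $k$, and $\hat f$ is entire in $k$.

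For real $k$, multiplication by a unimodular function turns $\mathsf L(k)$ into the Hill operator
\[
-\partial\, a_{dd}\,\partial+a^\sharp k\cdot k-V,
\]
where the Schur complement $a^\sharp$ of $a_{dd}$ in $a$ is positive definite. Its first band $[\mu_-(k),\mu_+(k)]$ has positive length and depends continuously on $k$. Testing with a sine function on the interval of length $h$ shows that $\mu_-(0)<0$, while $\mu_-(k)\to\infty$ as $|k|\to\infty$. Hence $\mu_-(k)<0<\mu_+(k)$ on a non-empty open set $O$. For $k\in O$, no non-zero solution of $\mathsf L(k)y=0$ is square integrable on a half-line. So $\hat u(k)$ vanishes for $|x_d|>r+1$, for almost every $k\in O$.

Let $y(k)$ be the solution of $\mathsf L(k)y=\hat f(k)$ which vanishes for $x_d<-r-1$. It is entire in $k$ and equals $\hat u(k)$ for almost every $k\in O$. Therefore it vanishes for $x_d>r+1$ for all $k$. For almost every real $k$, the difference $\hat u(k)-y(k)$ is a solution in $L^2(\R)$ of the homogeneous periodic equation, hence zero.
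\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}}

\emph{Step 1: the construction.}
Let $\omega_0$ consist of the balls of radius $1/8$ centred at those points of a Poisson process which have no other point within distance $1$. Let $\varrho_0>0$ be their density. Every subfamily of these balls satisfies Assumption~\ref{as:geo}. For a stationary ergodic subfamily of density $\varrho$ we have
\[
\beta(\lambda)=\lambda+\lambda^2\varrho\int_{\text{ball}}b_\lambda .
\]
The integral tends to $-\infty$ as $\lambda$ decreases to the first Dirichlet eigenvalue of the ball. We can therefore fix a compact interval $I$ with non-empty interior which lies in $\Gamma$ whenever $\varrho\ge\varrho_0/2$.

Fix $h$ with $h^2\min I>\pi^2(A_1)_{dd}$, and put $\ell_n:=2^nD$. The constant $D$ is chosen so large that $D\ge2\cdot5^d(h+1)$ and $\overline\D\subset\{|x_d|<D/4\}$. Consider the systems of slabs
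\[
S_n(\tau):=\{x:\ x_d\in\tau+[0,h]+\ell_n\Z\},\qquad\tau\in[0,\ell_n).
\]

Suppose that $\omega_{n-1}$ has been defined. In Step 2 we shall choose a deterministic $\e_n\le2^{-n-1}$ with $\e_nR_{n-1}\le1$, where $R_n:=4\e_n^{-2}$ and $R_0:=1$. Independently of everything else, take a Poisson process of cubes of side $R_n$ with intensity $1/(nR_n^d)$. Give each cube an independent uniform mark $\tau$. Let $E_n$ be the union of the intersections of the cubes with their sets $\e_n^{-1}S_n(\tau)$. We obtain $\omega_n$ by removing from $\omega_{n-1}$ the balls which meet $E_n$, and we put $\omega:=\bigcap_n\omega_n$. Each $\omega_n$ is stationary and has range of dependence at most $R_n+3$.

For a cube $Q$ of side $r\le4R_n$, the expected number of cubes of generation $n$ meeting $Q$ is at most $5^d/n$. Hence
\begin{equation}\label{hit}
P(E_n\cap Q\neq\emptyset)\le\frac{5^d}{n}\min\Big\{1,\frac{h+\e_nr}{\ell_n}\Big\}.
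\end{equation}
Taking $r=1$ and summing over $n$ shows that $\omega$ has density at least $\varrho_0/2$.

Given a large $r$, let $n_0$ be the least index with $4R_{n_0}\ge r+1$. The restrictions of $\omega_{n_0-1}$ to two cubes at distance at least $r$ are independent. For $n>n_0$ we have $\e_n(r+1)\le4$. So by \eqref{hit}, $\omega$ differs from $\omega_{n_0-1}$ in a given cube of side $r$ with probability at most $C/n_0$. Thus $\alpha(r)\le C/n_0\to0$ as $r\to\infty$. In particular $\omega$ is ergodic, and $I\subset\Gamma$.

\medskip
\emph{Step 2: the choice of $\e_n$.}
Let $\tau$ be uniform in $[\ell_n/4,\ell_n/2]$ and independent of $\omega_{n-1}$. Then $S_n(\tau)$ does not meet $\overline\D$. Consider the medium $\e\omega_{n-1}$ with the defect $\D$, from which the balls meeting $S_n(\tau)$ have also been removed. Let $\Phi^\e$ be the supremum of $\|u\|_{L^2(Q_n)}$ over all $\lambda\in I$, all defect matrices between $n^{-1}$ and $n$, and all solutions $u$ at energy $\lambda$ in $Q_{1/\e}$ with $\|u\|_{L^2(Q_{1/\e})}\le1$.

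We claim that $\Phi^\e\to0$ almost surely as $\e\to0$. Otherwise, apply Lemma~\ref{l:hom} to $\omega_{n-1}$, regarding $\D$ together with the interior of $S_n(\tau)$ as the defect. It produces a non-zero $u_0\in H^1(\R^d)$ which solves, outside $\overline\D$, a layered equation as in Lemma~\ref{l:layer}. Hence $u_0$ vanishes for large $|x_d|$.

The equation for $u_0$ has constant coefficients in $\D$ and in each component of a layer minus $\overline\D$. If $u_0$ vanishes on one side of a piece of interface, then near that piece it solves the constant-coefficient equation of the other side. By analyticity it vanishes on the other side too. Crossing the interfaces one at a time we obtain $u_0=0$, a contradiction.

We may therefore choose $\e_n$, as small as Step 1 requires, such that
\begin{equation}\label{Phi}
P(\Phi^{\e_n}>1/n)\le2^{-n}.
\end{equation}

\medskip
\emph{Step 3: conclusion.}
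The cube $\mathcal C_n:=\e_n^{-1}Q_{1/\e_n+1}$ has side at most $3R_n/4$. Let $G_n$ be the event that exactly one cube of generation $n$ meets $\mathcal C_n$, that this cube contains $\mathcal C_n$, and that its mark lies in $[\ell_n/4,\ell_n/2]$. The events $G_n$ are independent and $P(G_n)\ge c/n$. Hence infinitely many of them occur almost surely.

Conditionally on $G_n$, the mark is distributed as in Step 2. By \eqref{Phi}, almost surely $\Phi^{\e_n}\le1/n$ for all large $n$ for which $G_n$ occurs. Moreover, $\e_kR_n\le1$ for $k>n$, so by \eqref{hit} the probability that some $E_k$ with $k>n$ meets $\mathcal C_n$ is at most $C2^{-n}$. Almost surely this happens only finitely often.

Consequently, for infinitely many $n$ the coefficients of $\A^{\e_n}_t$ in $Q_{1/\e_n}$ are those of the medium in Step 2, and $\Phi^{\e_n}\le1/n$. For these $n$, every normalised eigenfunction with eigenvalue in $I$ satisfies $\|u\|_{L^2(Q_n)}\le1/n$, provided $n^{-1}\le tA_2\le n$. \qed

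\end{document}
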